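\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[The $p$-adic cycle class map]
{Mumford invariants and the kernel of the $p$-adic cycle class map}
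\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to the $p$-adic form of Jannsen's question on
the rational injectivity of the cycle class map over finitely generated
fields of characteristic $p$. Injectivity fails in codimension three over
every such field of transcendence degree at least four. For odd $p$, we
also write down a zero-cycle on a product of four ordinary elliptic curves
whose $p$-adic class is zero, although its $\ell$-adic class has infinite
order for every $\ell\neq p$.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth projective variety over a finitely generated field $K$
of characteristic $p>0$. For each prime $\ell$ there is a cycle class map
$$
\cl_\ell:\CH^j(X)\lra H^{2j}_{\cont}(X,\Z_\ell(j)).
$$
The target is the cohomology of $X$ itself, without extension of the ground
field. The map therefore records the Abel-Jacobi invariant of a cycle and
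its higher analogues, as well as the geometric cohomology class. For
$\ell\neq p$ it was constructed by U.~Jannsen (\cite{J1}). For $\ell=p$ one
uses logarithmic de Rham-Witt sheaves (\cite{Gros}, \cite{GL}, \cite{K1}).

\begin{ques}[\cite{J2} Question 2.8, for $\ell\neq p$]\label{question}
Is the kernel of $\cl_\ell$ a torsion group?
\end{ques}

The question comes from the search for the Bloch-Beilinson filtration on
Chow groups. For $j=1$ the answer is affirmative for all $\ell$, including
$\ell=p$, since the Picard group of $X$ is finitely generated. For
$\ell\neq p$, B.~Kahn relates the question to the conjectures of Tate and
Beilinson over finite fields (\cite{K2}). The examples of non-injectivity
in \cite{SS} and \cite{AS} are torsion cycles, so they do not bear on it.

We treat the prime $\ell=p$. This case lies outside Jannsen's formulation,
and to our knowledge it has not been decided. The first theorem shows that
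the answer is negative.

\begin{thm}[Theorem~\ref{main1}, Corollary~\ref{allfields}]\label{intro1}
Let $p$ be any prime.
\begin{enumerate}
\item There are a finitely generated field $K$ of transcendence degree $4$
over $\F_p$, a smooth projective threefold $X$ over $K$, and a zero-cycle
$z\in\CH^3(X)$ of infinite order such that $\cl_p(z)=0$.
\item Over every finitely generated field of characteristic $p$ and
transcendence degree at least $4$, there is a smooth projective variety for
which the kernel of $\cl_p$ on $\CH^3$ is not torsion.
\end{enumerate}
\end{thm}

The threefold is the product of a surface and a supersingular elliptic
curve. The second theorem shows that the same thing happens for ordinary
abelian varieties, and that the kernel of $\cl_\ell$ depends on $\ell$ even
modulo torsion.

\begin{thm}[Theorem~\ref{main2}]\label{intro2}
Let $K$ be a finitely generated field of odd characteristic $p$ and
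transcendence degree at least $5$. There are ordinary elliptic curves
$E_1,\dots,E_4$ over $K$ and points $P_i\in E_i(K)$ such that the zero-cycle
$$
z=([P_1]-[O])\times\cdots\times([P_4]-[O])
$$
on $E_1\times\cdots\times E_4$ satisfies $\cl_p(z)=0$, while $\cl_\ell(z)$
has infinite order for every $\ell\neq p$.
\end{thm}

Both proofs regard $X$ as the generic fiber of a family. The $p$-adic
cohomology is controlled by the groups $H^i(X,\Om^j_{X/\F_p})$, and these by
the spaces of Mumford invariants. If the Kodaira-Spencer map has large rank,
the spaces we need are zero, and a whole direct summand of the target of
$\cl_p$ vanishes. On the other hand, the family becomes constant along the
exceptional divisor when we blow up a closed point of its base. We choose
the cycle so that it specializes along such a divisor to the generic point
of a fixed fiber, and there it can be seen to have infinite order.

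Mumford invariants of cycles in families were introduced by C.~Voisin
(\cite{V1}), following \cite{Mum}. It is known that the coherent sheaves
containing them can have torsion (see \cite{V2} \S2), and our construction
exploits this. Over the complex numbers, M.~Asakura gives a nonzero cycle
whose Mumford invariant vanishes because its field of definition is too
small (\cite{A} \S4). In our examples the vanishing is caused by the
Kodaira-Spencer map, and it propagates to all $p$-power coefficients. A
different failure of injectivity in $p$-adic cohomology, for affine
varieties, is studied in \cite{CD}.

We give no counterexample to Question~\ref{question} for $\ell\neq p$. For
$\ell=p$, we do not decide it in codimension $2$ or in transcendence degree
at most $3$.

\medskip

The paper is arranged as follows. \S2 recalls the $p$-adic cycle class map
and gives a vanishing criterion. \S3 relates the criterion to Mumford
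invariants. Theorem~\ref{intro1} is proved in \S4, and Theorem~\ref{intro2}
in \S5.

\medskip
\noindent{\bf Notation and Conventions}
\begin{enumerate}
\item A {\it variety} is smooth, projective and geometrically connected. A
{\it finitely generated field} is finitely generated over $\F_p$.
\item Chow groups have integer coefficients. Sheaf cohomology is \'etale
cohomology unless otherwise indicated.
\item $\Om^j_X$ and $\Om^j_K$ denote differential forms over $\F_p$, and
$\Om^j_{X/K}$ relative forms. If $K$ is finitely generated, then
$\dim_K\Om^1_K$ is its transcendence degree.
\item Automorphisms act on Chow groups and on cohomology by pull-back. For a
cyclic group $\mu$ of order $m$ prime to $p$, we put
$$
e_\mu=1-\frac1m\sum_{g\in\mu}g\in\Z_{(p)}[\mu].
$$
This idempotent kills invariant elements, and it is the identity on a
$\Z_{(p)}[\mu]$-module with no nonzero invariants.
\end{enumerate}

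\section{Logarithmic de Rham-Witt cohomology}
\subsection{The cycle class map}
Let $X$ be a variety of dimension $n$ over a finitely generated field $K$.
It is a filtered limit of smooth $\F_p$-schemes along affine open
immersions, so the results quoted below for smooth $\F_p$-schemes apply to
it.

Write $B^j_X\subset Z^j_X\subset\Om^j_X$ for the sheaves of exact and of
closed forms. These sheaves and their quotients are coherent when $\OO_X$
acts through Frobenius. Hence their \'etale and Zariski cohomology agree,
and vanish in degrees greater than $n$. In particular
\begin{equation}\label{top}
d:H^n(X,\Om^{j-1}_X)\lra H^n(X,B^j_X)\quad\text{is surjective.}
\end{equation}
The Cartier operator $C:Z^j_X\to\Om^j_X$ is surjective with kernel $B^j_X$,
and $C(f^p\omega)=fC(\omega)$. Its inverse gives a map
$C^{-1}:\Om^j_X\to\Om^j_X/B^j_X$. Let $\nu_r(j)=W_r\Om^j_{X,\log}$, and let
$\Z(j)$ be Bloch's cycle complex.

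\begin{thm}[\cite{Ill}, \cite{CSS} \S1.4, \cite{GL} \S8]\label{known}
On the \'etale site of $X$ there are exact sequences
\begin{gather}
0\lra\nu_1(j)\lra\Om^j_X\xrightarrow{\ 1-C^{-1}\ }\Om^j_X/B^j_X\lra0,
\label{artin}\\
0\lra\nu_1(j)\lra\nu_{r+1}(j)\lra\nu_r(j)\lra0,\label{devissage}
\end{gather}
where $1$ denotes the projection. There are also natural isomorphisms
$\Z(j)\ot^{L}\Z/p^r\simeq\nu_r(j)[-j]$, compatible with change of $r$.
\end{thm}

One defines $H^{2j}_{\cont}(X,\Z_p(j))$ as the $j$-th cohomology group of
$R\varprojlim R\Gamma(X,\nu_r(j))$. It lies in an exact sequence
\begin{equation}\label{milnor}
0\to{\varprojlim}^1H^{j-1}(X,\nu_r(j))\to H^{2j}_{\cont}(X,\Z_p(j))
\to\varprojlim H^j(X,\nu_r(j))\to0.
\end{equation}
The map $\cl_p$ is the composite
$$
\CH^j(X)=H^{2j}_{\mathrm{Zar}}(X,\Z(j))\lra H^{2j}_{\et}(X,\Z(j))
\lra H^{2j}_{\cont}(X,\Z_p(j))
$$
(cf.\ \cite{K1}). It commutes with flat pull-back, in particular with
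automorphisms and with finitely generated extensions of $K$.

\subsection{A vanishing criterion}
Let $G$ be a finite group acting on $X$ over $K$, and let
$e\in\Z_{(p)}[G]$ be an idempotent. The functor $M\mapsto eM$ is exact, and
we may apply it to the cohomology sequences of \eqref{artin} and
\eqref{devissage}.

\begin{prop}\label{criterion}
Let $n=\dim X$, and assume that
\begin{enumerate}
\item $eH^n(X,\Om^{n-1}_X)=eH^n(X,\Om^n_X)=0$,
\item $C^{-1}:eH^{n-1}(X,\Om^n_X)\to H^{n-1}(X,\Om^n_X/B^n_X)$ is zero.
\end{enumerate}
Then $eH^{2n}_{\cont}(X,\Z_p(n))=0$.
\end{prop}
\begin{proof}
By (1) and \eqref{top} we have $eH^n(X,B^n_X)=0$. Hence the projection
$$
eH^{n-1}(X,\Om^n_X)\lra eH^{n-1}(X,\Om^n_X/B^n_X)
$$
is surjective. By (2), it coincides with the map induced by $1-C^{-1}$. So
\eqref{artin} embeds $eH^n(X,\nu_1(n))$ into $eH^n(X,\Om^n_X)$, and
therefore $eH^n(X,\nu_1(n))=0$.

Now use \eqref{devissage}. It gives $eH^n(X,\nu_r(n))=0$ for all $r$, by
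induction. It also shows that the maps
$$
eH^{n-1}(X,\nu_{r+1}(n))\lra eH^{n-1}(X,\nu_r(n))
$$
are surjective, so this inverse system has no $\varprojlim^1$. Thus $e$
kills both ends of \eqref{milnor}.
\end{proof}

\section{Mumford invariants}
\subsection{The spaces of Mumford invariants}
We keep the notation of \S2. The extension class of
\begin{equation}\label{KS}
0\lra\Om^1_K\ot_K\OO_X\lra\Om^1_X\lra\Om^1_{X/K}\lra0
\end{equation}
is the Kodaira-Spencer class $\kappa\in H^1(X,T_{X/K})\ot\Om^1_K$. Cup
product with $\kappa$ defines a differential $\nb$ on
$\bigoplus H^i(X,\Om^u_{X/K})\ot\Om^a_K$. It is a derivation, and it is
linear over $\Om^\bullet_K$, with the usual signs. The space of Mumford
invariants $\Lambda^{u,i}_X(a)$ is the middle cohomology of
$$
H^{i-1}(\Om^{u+1}_{X/K})\ot\Om^{a-1}_K\xrightarrow{\nb}
H^i(\Om^u_{X/K})\ot\Om^a_K\xrightarrow{\nb}
H^{i+1}(\Om^{u-1}_{X/K})\ot\Om^{a+1}_K
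$$
(cf.\ \cite{V1}, \cite{A} \S3 in characteristic zero).

\begin{lem}\label{spectral}
If $e\Lambda^{u,i}_X(a)=0$ whenever $u+a=j$, then $eH^i(X,\Om^j_X)=0$.
\end{lem}
\begin{proof}
The sequence \eqref{KS} gives a $G$-stable filtration of $\Om^j_X$ with
graded pieces $\Om^{j-a}_{X/K}\ot_K\Om^a_K$. In the associated spectral
sequence, $d_1$ is cup product with $\kappa$ up to sign (\cite{Katz} \S1).
So the graded pieces of $H^i(X,\Om^j_X)$ are subquotients of the spaces
$\Lambda^{j-a,i}_X(a)$.
\end{proof}

\subsection{Products with a supersingular elliptic curve}
Condition (2) of Proposition~\ref{criterion} can be obtained by adding a
supersingular factor.

\begin{prop}\label{supersingular}
Let $\mu$ be a cyclic group of order prime to $p$, acting on a surface $S$
over $K$ and on a supersingular elliptic curve $E$ over a finite subfield
$k\subset K$. Assume that
$$
e_\mu H^2(S,\Om^2_S)=e_\mu H^2(S,\Om^3_S)=0.
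$$
Put $X=S\times_kE$, $G=\mu\times\mu$ and $e=e_\mu\ot e_\mu$. Then
$eH^6_{\cont}(X,\Z_p(3))=0$.
\end{prop}
\begin{proof}
We have
$\Om^j_X=(\Om^j_S\boxtimes\OO_E)\oplus(\Om^{j-1}_S\boxtimes\Om^1_E)$. Since
$\mu$ acts trivially on $H^0(E,\OO_E)$ and $H^1(E,\Om^1_E)$, the K\"unneth
formula over $k$ shows that $eH^i(X,\Om^j_X)$ is contained in
$$
\bigl(e_\mu H^{i-1}(S,\Om^j_S)\ot H^1(E,\OO_E)\bigr)\oplus
\bigl(e_\mu H^i(S,\Om^{j-1}_S)\ot H^0(E,\Om^1_E)\bigr).
$$
For $(i,j)=(3,2)$ and $(3,3)$ both summands vanish. This is condition (1) of
Proposition~\ref{criterion}.

For $(i,j)=(2,3)$ the second summand vanishes. It remains to prove that
$C^{-1}(\alpha\times\beta)=0$ for $\alpha\in e_\mu H^1(S,\Om^3_S)$ and
$\beta\in H^1(E,\OO_E)$. By \eqref{top} and the assumption,
$e_\mu H^2(S,B^3_S)=0$. Hence $\alpha=C(\widetilde\alpha)$ for some
$\widetilde\alpha\in H^1(S,Z^3_S)$. For local sections $\omega$ of $Z^3_S$
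and $f$ of $\OO_E$ we have
$$
C^{-1}\bigl(f\,C(\omega)\bigr)=f^p\omega\quad\text{in }\Om^3_X/B^3_X.
$$
Therefore $C^{-1}(\alpha\times\beta)$ is the image of
$\widetilde\alpha\times F(\beta)\in H^2(X,\Om^3_X)$, where $F$ is Frobenius
on $H^1(E,\OO_E)$. As $E$ is supersingular, $F(\beta)=0$.
\end{proof}

\section{A zero-cycle on a threefold}
In this section $m=2$ if $p$ is odd, $m=3$ if $p=2$, and $\mu$ is the group
of $m$-th roots of unity.

\subsection{The construction}
We need the following family of surfaces. Its construction is postponed to
\S\ref{prooffamily}.

\begin{lem}\label{family}
There are a finite field $k\supset\mu$, an open neighborhood $M$ of the
origin in $\A^3_k$, and a smooth projective family of surfaces
$\mathcal S\to M$ with an action of $\mu$ over $M$, with the following
properties.
\begin{enumerate}
\item On each fiber, $H^1(\OO)=0$, the sheaf of relative $1$-forms has
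$H^2=0$, and $H^2(\OO)$ is the sum of the non-trivial characters of $\mu$,
each occurring once.
\item Frobenius is bijective on $H^2(S_0,\OO)$, where $S_0$ is the fiber
over the origin.
\item For the generic fiber $S_1$ over $K_1=k(t_1,t_2,t_3)$, the map
$$
\nb:H^1(S_1,\Om^1_{S_1/K_1})\lra H^2(S_1,\OO)\ot\Om^1_{K_1}
$$
is surjective.
\end{enumerate}
\end{lem}

After enlarging $k$, choose a supersingular elliptic curve $E$ over $k$ on
which $\mu$ acts faithfully by group automorphisms. For odd $p$ any
supersingular curve will do. For $p=2$ take $y^2+y=x^3$.

Let $R_1\subset K_1$ be the local ring of the exceptional divisor of the
blow-up of $M$ at the origin. Its residue field is
$k(t_1/t_3,t_2/t_3)$. A separating transcendence basis of $k(S_0)$ makes
$k(S_0)$ a finite separable extension of this field. Let $R$ be the
corresponding unramified extension of the henselization of $R_1$. Thus $R$
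is a henselian discrete valuation ring with residue field $k(S_0)$, and its
fraction field is separable algebraic over $K_1$.

The closed point of $\Spec R$ maps to the origin of $M$. So the special
fiber of $\mathcal S_R$ is $S_0\ot_kk(S_0)$, and the generic point of $S_0$
defines a rational point of it. By smoothness this point lifts to
$P\in\mathcal S_R(R)$. Choose a finite extension $L$ of $K_1$, inside the
fraction field of $R$, over which $P$ is defined. Put
$$
K=L(E),\qquad S=S_1\ot_{K_1}K,\qquad X=S\times_kE,
$$
where $L(E)$ is the function field of $E_L$. Let $Q\in E(K)$ be the point
given by the generic point of $E$. The field $K$ is finitely generated of
transcendence degree $4$, and it is separable over $K_1$.

Let $G=\mu\times\mu$ and $e=e_\mu\ot e_\mu$. The element $\theta=m^2e$
belongs to $\Z[G]$ and is unchanged by $g\mapsto g^{-1}$.

\begin{thm}\label{main1}
The zero-cycle $z=\theta\,[(P,Q)]\in\CH^3(X)$ satisfies
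$$
\cl_p(z)=0\quad\text{in }H^6_{\cont}(X,\Z_p(3)),
$$
and it has infinite order.
\end{thm}

\begin{rem}
The rank of the kernel of $\cl_p$ is unbounded over finite extensions of
$K$. Indeed, let $D$ be a curve over $k$. For $Q'\in E(k(D))$ we have
$me_\mu[Q']=m([Q']-[O])$ in the Picard group, so the class of
$\theta[(P,Q')]$ on $X\!=\!S_1\times_kE$, taken over $L(D)$, is additive in
$Q'$. If $Q'$ is not constant, this class is the pull-back of $z$ by a
finite extension $L(E)\to L(D)$. It then has infinite order and lies in the
kernel of $\cl_p$. After enlarging $k$, we may take for $D$ a curve
generating $E^N$, and obtain rank at least $N$.
\end{rem}

\subsection{Proof of Theorem~\ref{main1}}
We begin with the vanishing. Let $j\geq2$. The spaces in
Lemma~\ref{spectral} which contribute to $H^2(S,\Om^j_S)$ are
$$
\Lambda^{2,2}_S(j-2),\qquad\Lambda^{1,2}_S(j-1),\qquad\Lambda^{0,2}_S(j).
$$
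The first is killed by $e_\mu$, because $\mu$ acts trivially on
$H^2(S,\Om^2_{S/K})=K$. The second is zero by Lemma~\ref{family}~(1). For
the third, let $W\subset\Om^1_K$ be the span of $dt_1,dt_2,dt_3$. Since
$K/K_1$ is separable, $W$ has codimension one. The Kodaira-Spencer class of
$S$ is the image of that of $S_1$. Hence Lemma~\ref{family}~(3) gives
$\nb H^1(S,\Om^1_{S/K})=H^2(S,\OO)\ot W$, and
$$
\Lambda^{0,2}_S(j)=H^2(S,\OO)\ot{\textstyle\bigwedge^j}(\Om^1_K/W)=0.
$$
Thus $e_\mu H^2(S,\Om^j_S)=0$ for $j\geq2$. By
Proposition~\ref{supersingular},
$$
\cl_p(z)=m^2e\cdot\cl_p([(P,Q)])=0.
$$

\medskip

We turn to the order of $z$. Put $X_0=S_0\times_kE$, and write
$H^\bullet_{\crys}$ for rational crystalline cohomology after extension to
$\overline k$. It is a Weil cohomology theory (\cite{GM}). The following two
statements together show that $z$ has infinite order.
\begin{enumerate}
\item[(a)] If $z$ is torsion, then all slopes of Frobenius on
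$\theta H^3_{\crys}(X_0)$ are at least $1$.
\item[(b)] The slope $1/2$ occurs in $\theta H^3_{\crys}(X_0)$.
\end{enumerate}

\medskip
\noindent{\it Proof of} (a).
Let $R'$ be the local ring of $E_R$ at the generic point of its special
fiber. It is a discrete valuation ring with residue field $k(X_0)$, and its
fraction field contains $K$. Over this fraction field, $X$ has the smooth
projective model $\mathcal S_{R'}\times_kE$. The point $(P,Q)$ reduces to
the rational point $\eta$ defined by the generic point of $X_0$. If $z$ is
torsion, the specialization homomorphism (\cite{Ful} \S20.3) shows that
$\theta[\eta]$ is torsion in $\CH^3(X_0\ot_kk(X_0))$.

We now use the decomposition argument of Bloch and Srinivas (\cite{BS}),
combined with slopes as in \cite{Es}. Write $\theta=\sum n_gg$, and put
$\Gamma=\sum n_g\Gamma_g\in\CH^3(X_0\times X_0)$, where $\Gamma_g$ is the
graph of $g$. The restriction of $\Gamma$ to the generic fiber of the first
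projection is $\theta[\eta]$. By the localization sequence, a nonzero
multiple of $\Gamma$ is supported on $D\times X_0$ for some divisor
$D\subset X_0$. Over $\overline k$, choose smooth projective alterations of
the components of $D$ (\cite{dJ}), and let $i:\widetilde D\to X_0$ be the map
from their disjoint union. With rational coefficients, $\Gamma$ is the
push-forward of a cycle on $\widetilde D\times X_0$. By the projection
formula, the endomorphism $\Gamma^*=\theta$ of $H^3_{\crys}(X_0)$ factors
through the Gysin map
$$
i_*:H^1_{\crys}(\widetilde D)(-1)\lra H^3_{\crys}(X_0).
$$
All slopes on the left are at least $1$.

\medskip
\noindent{\it Proof of} (b).
Since $H^1(S_0,\OO)=H^3(S_0,\OO)=0$, there are exact sequences
$$
0\lra H^2(S_0,W_r\OO)\xrightarrow{\ V\ }H^2(S_0,W_{r+1}\OO)
\lra H^2(S_0,\OO)\lra0.
$$
Put $H=H^2(S_0,W\OO)=\varprojlim H^2(S_0,W_r\OO)$. Then $V$ is injective on
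$H$, the module $H$ is $V$-adically complete, and $H/VH=H^2(S_0,\OO)$. By
Lemma~\ref{family}~(2) and induction on $r$, the Frobenius $F$ is bijective
on $H$. As $p=VF$, it follows that $H$ is a free $W(k)$-module of rank $m-1$
and slope $0$, with $H/pH=H^2(S_0,\OO)$. By Lemma~\ref{family}~(1), the
idempotent $e_\mu$ is the identity on $H/pH$, and hence on $H$.

The space $H\ot\Q$ is the part of slope less than $1$ in the second
crystalline cohomology of $S_0$ (\cite{Ill} II, \S3). So the slope $0$
occurs in $e_\mu H^2_{\crys}(S_0)$. On the other hand, $H^1_{\crys}(E)$ has
slope $1/2$ and has no nonzero $\mu$-invariants. Since
$$
\theta H^3_{\crys}(X_0)\supset e_\mu H^2_{\crys}(S_0)\ot H^1_{\crys}(E),
$$
we obtain (b). This proves Theorem~\ref{main1}.\qed

\begin{cor}\label{allfields}
Over any finitely generated field $F$ of transcendence degree at least $4$,
there is a variety $Y$ such that the kernel of $\cl_p$ on $\CH^3(Y)$ is not
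torsion.
\end{cor}
\begin{proof}
The field $K$ is a finite separable extension of a rational function field
in four variables over $\F_p$. Hence it embeds into a finite Galois
extension $F'$ of $F$. The base change $z'$ of $z$ to $X'=X\ot_KF'$ has zero
$p$-adic class. It has infinite order, because base change on Chow groups
has torsion kernel.

Let $Y$ be the Weil restriction of $X'$ to $F$, so that
$Y_{F'}=\prod_\sigma X'^\sigma$, where $\sigma$ runs over the Galois group.
The cycle $\sum_\sigma\mathrm{pr}_\sigma^*z'^\sigma$ is Galois invariant, and
descends to a cycle $w$ on $Y$. Embed $X'$ in $Y_{F'}$ as the factor
$\sigma=1$, using rational points on the other factors. The pull-back of
$w_{F'}$ to $X'$ is $z'$, so $w$ has infinite order. The class $\cl_p(w)$
vanishes over $F'$. By the trace map for $Y_{F'}\to Y$, we conclude that
$\cl_p([F':F]\,w)=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{family}}\label{prooffamily}
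We work over $\overline{\F}_p$. The finitely many choices made below are
defined over a finite field.

Let $\Pi=\PP^1\times\PP^2$, with coordinates $(w_0:w_1)$ and $(x:y:z)$, and
let $\zeta\in\mu$ act by $w_1\mapsto\zeta w_1$. Let $U$ be the
$20$-dimensional space of invariant forms
$$
\Phi=w_1^m\,g(x,y,z)-w_0^m\,f(x,y,z),\qquad\deg f=\deg g=3.
$$
The surface $S_\Phi=\{\Phi=0\}$ is smooth if $f$ and $g$ define smooth cubics
which meet transversally. Indeed, at a singular point we have
$w_1^{m-1}g=w_0^{m-1}f=0$ and $w_1^m\,dg=w_0^m\,df$. This contradicts
transversality if $w_0w_1\neq0$, and the smoothness of one of the cubics
otherwise.

\medskip
\noindent{\it Property} (1).
Let $\Sigma=S_\Phi$ be smooth. In this subsection, differential forms on
$\Sigma$ and $\Pi$ are relative to the ground field. The K\"unneth formula
gives $H^1(\Sigma,\OO)=0$ and
\begin{equation}\label{H2}
H^2(\Sigma,\OO)=H^1(\PP^1,\OO(-m))\ot H^2(\PP^2,\OO(-3)).
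\end{equation}
This space has the basis $w_0^{i-m}w_1^{-i}(xyz)^{-1}$ for $1\leq i\leq m-1$,
so each non-trivial character occurs once. The K\"unneth formula also gives
\begin{gather*}
H^1(\Pi,\OO(-\Sigma))=H^2(\Pi,\OO(-2\Sigma))=0,\\
H^0(\Pi,\Om^1_\Pi)=H^1(\Pi,\Om^1_\Pi(-\Sigma))=0.
\end{gather*}
Hence $H^1(\Sigma,\OO_\Sigma(-\Sigma))=H^0(\Sigma,\Om^1_\Pi|_\Sigma)=0$. The
conormal sequence yields $H^0(\Sigma,\Om^1_\Sigma)=0$, and Serre duality
yields $H^2(\Sigma,\Om^1_\Sigma)=0$. These calculations are valid over any
field of characteristic $p$ containing $\mu$.

\medskip
\noindent{\it Property} (2).
Frobenius acts on the right hand side of \eqref{H2} by
$\xi\mapsto\Phi^{p-1}\xi^p$. This formula makes sense for all $\Phi\in U$,
and bijectivity is an open condition on $\Phi$. It holds for
$\Phi=(w_1^m-w_0^m)xyz$. In that case the operator is a tensor product. On
the second factor it fixes $(xyz)^{-1}$. The first factor is the space of
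functions on the reduced scheme $\{w_1^m=w_0^m\}$ modulo constants, where
Frobenius is bijective. We can therefore choose $\Phi_0\in U$ such that
$S_0=S_{\Phi_0}$ is smooth and satisfies (2).

\medskip
\noindent{\it Property} (3).
For $\Psi\in U$, let $\kappa(\Psi)\in H^1(S_0,T_{S_0})$ be the
Kodaira-Spencer class of the deformation $\Phi_0+t\Psi$. Let
$\omega_1,\dots,\omega_{m-1}$ be a basis of $H^0(S_0,\Om^2_{S_0})$ consisting
of eigenvectors for $\mu$. We claim that each of the maps
\begin{equation}\label{rank}
U\lra H^1(S_0,T_{S_0}\ot\Om^2_{S_0}),\qquad\Psi\longmapsto\kappa(\Psi)\,\omega_i
\end{equation}
has rank at least $9$.

Let $\mathcal N$ be the normal bundle of $S_0$ in $\Pi$. The image of $U$ in
$H^0(\mathcal N)$ has dimension $19$ and consists of invariant sections.
Multiplication by $\omega_i$ embeds it in one eigenspace of
$H^0(\mathcal N\ot\Om^2_{S_0})$. Up to sign, \eqref{rank} is this embedding
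followed by the connecting homomorphism of
$$
0\lra T_{S_0}\ot\Om^2_{S_0}\lra T_\Pi|_{S_0}\ot\Om^2_{S_0}
\lra\mathcal N\ot\Om^2_{S_0}\lra0.
$$
So it suffices to show that every eigenspace of
$H^0(T_\Pi|_{S_0}\ot\Om^2_{S_0})$ has dimension at most $10$. The group
$H^1(\Pi,T_\Pi\ot\Om^3_\Pi)$ is dual to $H^2(\Pi,\Om^1_\Pi)=0$. By
adjunction, the space in question is thus a quotient of
\begin{multline*}
H^0(\Pi,T_\Pi\ot\OO(m-2,0))\\
=H^0(\PP^1,\OO(m))\oplus
\bigl(H^0(\PP^1,\OO(m-2))\ot H^0(\PP^2,T_{\PP^2})\bigr).
\end{multline*}
The eigenspaces of the two summands have dimension at most $2$ and $8$
respectively. This proves the claim.

A general $3$-dimensional subspace of $U$ therefore meets the kernel of each
map \eqref{rank} only in $0$. Let $\Phi_1,\Phi_2,\Phi_3$ be a basis of such a
subspace. We define $\mathcal S$ by
$$
\Phi_0+t_1\Phi_1+t_2\Phi_2+t_3\Phi_3=0
$$
over the open set $M\subset\A^3$ where the fibers are smooth.

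On a surface we have $T\ot\Om^2\simeq\Om^1$. By the proof of (1), this sheaf
has cohomology only in degree $1$ on every fiber. So its first direct image
is locally free and commutes with base change. The same is true of the line
bundles on $M$ formed by the eigenspaces of $H^0(\Om^2)$. Injectivity at the
origin now implies injectivity at the generic point. That is, for each
nonzero eigenvector $\omega\in H^0(S_1,\Om^2_{S_1/K_1})$, the map
$\partial\mapsto\kappa(\partial)\,\omega$ is injective on the derivations of
$K_1$. By Serre duality, its transpose is the component of $\nb$ with values
in $\Om^1_{K_1}$ tensored with the eigenline of $H^2(S_1,\OO)$ dual to
$\omega$. Each component is thus surjective. Since $\nb$ is equivariant and
the eigenlines have distinct characters, $\nb$ is surjective.\qed

\section{Dependence on $\ell$}
\subsection{Four elliptic curves}
Let $p$ be odd, and let $K=\F_p(t,s_1,s_2,s_3,s_4)$. For $1\leq i\leq4$ put
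$$
b_i=s_i^2+s_i,\qquad c_i=\frac{t(1+ts_i)}{b_i^2},\qquad
x_i=b_i+c_i,\qquad a_i=-c_ix_i^2,
$$
and consider
$$
E_i:\ y^2+xy=x^3+a_i,\qquad P_i=(x_i,s_ix_i)\in E_i(K).
$$
The point $P_i$ lies on $E_i$ because $x_i^2(s_i^2+s_i-x_i)=a_i$. Expanding
in $t$, we find
\begin{equation}\label{expansion}
a_i=-t-(s_i+2b_i^{-3})\,t^2+O(t^3).
\end{equation}
The discriminant of $E_i$ is $-a_i(1+432a_i)$, and the $j$-invariant is its
inverse. The latter is not constant, so $E_i$ is ordinary.

\begin{thm}\label{main2}
Put $X=E_1\times\cdots\times E_4$ and
$z=([P_1]-[O])\times\cdots\times([P_4]-[O])$. Then
$$
\cl_p(z)=0\quad\text{in }H^8_{\cont}(X,\Z_p(4)),
$$
while $\cl_\ell(z)$ has infinite order for each $\ell\neq p$. Both assertions
remain true over every finitely generated extension of $K$.
\end{thm}

Theorem~\ref{intro2} follows, since $K$ embeds into any field of
characteristic $p$ and transcendence degree at least $5$.

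\begin{proof}
Let $\iota_i$ be multiplication by $-1$ on the $i$-th factor, and put
$e=\prod_i(1-\iota_i)/2$. We have $\iota_i^*z=-z$ in $\CH^4(X)$, so
$\cl_p(z)=e\cdot\cl_p(z)$. We will apply Proposition~\ref{criterion}.

Choose generators $\omega_i$ of $H^0(E_i,\Om^1_{E_i/K})$ and $\eta_i$ of
$H^1(E_i,\OO)$, and write $\nb\omega_i=\eta_i\ot\tau_i$ with
$\tau_i\in\Om^1_K$. The curve $y^2+xy=x^3+a$ over $\F_p(a)$ has $dj\neq0$, so
its Kodaira-Spencer class is a nonzero multiple of $da$. Hence $\tau_i$ is a
nonzero multiple of $da_i$. The function $a_i$ depends only on $t$ and $s_i$,
and \eqref{expansion} shows that $\partial a_i/\partial s_i\neq0$. Therefore
$dt,\tau_1,\dots,\tau_4$ is a basis of $\Om^1_K$.

By the K\"unneth formula, the $e$-part of the complex
$\bigoplus H^i(X,\Om^u_{X/K})\ot\Om^a_K$ is the tensor product of
$K\oplus K\,dt$, with zero differential, and four complexes with bases
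$$
\omega_h,\quad\eta_h,\quad\omega_h\ot\tau_h,\quad\eta_h\ot\tau_h
\qquad(1\leq h\leq4).
$$
In each of these, the only nonzero differential is
$\omega_h\mapsto\eta_h\ot\tau_h$. Its cohomology thus has the basis $\eta_h$,
$\omega_h\ot\tau_h$. The bidegree $(i,u+a)$ is $(1,0)$ for the first element
and $(0,2)$ for the second. By Lemma~\ref{spectral},
$$
eH^i(X,\Om^j_X)=0\quad\text{unless }j=8-2i\text{ or }j=9-2i.
$$
In particular this group is zero for $(i,j)=(4,3)$, $(4,4)$ and $(3,4)$. Both
conditions of Proposition~\ref{criterion} hold, and $\cl_p(z)=0$.

\medskip

Now let $\ell\neq p$ and $N=\ell^r$. We show that the class of $z$ in
$H^8(X,\mu_N^{\ot4})$ has order $N$. Put $F=\F_p(s_1,\dots,s_4)$. Over
$F((t))$ the curve $E_i$ has split multiplicative reduction, with special
fiber $y(x+y)=x^3$. By Tate's uniformization (\cite{Tate}), it is isomorphic
to $\Gm/q_i^{\Z}$, where $q_i=j(E_i)^{-1}+O(j(E_i)^{-2})$. By
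\eqref{expansion},
\begin{equation}\label{period}
q_i\in t\cdot(1+tF[[t]]).
\end{equation}
The point $P_i$ reduces to the smooth point $(b_i,s_ib_i)$, so it corresponds
to a unit $u_i\in F[[t]]^*$. The function $y/(x+y)$ identifies the smooth
locus of the special fiber with $\Gm$. Hence the residue of $u_i$ is
$$
\overline u_i=\bigl(s_i/(1+s_i)\bigr)^{\pm1}.
$$
In particular $F=\F_p(\overline u_1,\dots,\overline u_4)$.

Put $K'=F((t^{1/N}))$. By \eqref{period}, $q_i$ has an $N$-th root $q_i'$ in
$K'$. The isogeny
$$
\Gm/q_i'^{\,\Z}\lra\Gm/q_i^{\Z},\qquad u\longmapsto u^N
$$
is a $\mu_N$-torsor. Let $\alpha_i\in H^1(E_{i,K'},\mu_N)$ be its class. Its
value at $O$ is zero, and its value at $P_i$ is the Kummer class $(u_i)$. We
have $(u_i)=(\overline u_i)$, because $1+tF[[t]]$ is $N$-divisible.

Let $\alpha=\alpha_1\times\cdots\times\alpha_4$, and let
$\pi:X_{K'}\to\Spec K'$ be the structure map. For a rational point $x$ with
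cycle class $\gamma(x)\in H^8(X_{K'},\mu_N^{\ot4})$, the projection formula
gives $\pi_*(\gamma(x)\cup\alpha)=x^*\alpha$. Of the sixteen points in $z$,
only $(P_1,\dots,P_4)$ contributes. Therefore
$$
\pi_*(\gamma(z)\cup\alpha)=(\overline u_1)\cup\cdots\cup(\overline u_4)
\quad\text{in }H^4(K',\mu_N^{\ot4}).
$$
This symbol has order $N$ in $H^4(F,\mu_N^{\ot4})$, since its iterated residue
along $\overline u_1=0,\dots,\overline u_4=0$ is $\pm1$. The map
$H^4(F,\mu_N^{\ot4})\to H^4(K',\mu_N^{\ot4})$ is injective. So $\gamma(z)$ has
order $N$. As $r$ is arbitrary, $\cl_\ell(z)$ has infinite order.

\medskip

The vanishing of $\cl_p(z)$ is preserved by extension of the ground field.
A finitely generated extension of $K$ is finite, say of degree $\delta$, over
a purely transcendental one. A purely transcendental extension induces an
injection on $H^8(X,\mu_N^{\ot4})$, since every dense open subset of an affine
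space has a $K$-point. The kernel of the map induced by the finite extension
is killed by $\delta$. Hence the order of $\gamma(z)$ over the extension is at
least $N/\delta$, and $\cl_\ell(z)$ still has infinite order.
\end{proof}

\begin{rem}
The periods $q_i$ show where the two cases part. For $\ell\neq p$, they all
agree with $t$ modulo $\ell^r$-th powers, by \eqref{period}. Modulo $p$-th
powers they are independent, since the forms $dq_i/q_i$ are linearly
independent.
\end{rem}

\subsection{\'Etale motivic cohomology}
We end with a consequence which does not mention continuous cohomology.

\begin{cor}
Let $X$ be the threefold of Theorem~\ref{main1} or the fourfold of
Theorem~\ref{main2}, and let $n=\dim X$. Then $H^{2n}_{\et}(X,\Z(n))$ contains
an element of infinite order which is divisible by every power of $p$. In
particular, this group is not finitely generated modulo torsion.
\end{cor}
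\begin{proof}
Zariski and \'etale motivic cohomology agree with rational coefficients. So
the image of $z$ in $H^{2n}_{\et}(X,\Z(n))$ has infinite order. By
Theorem~\ref{known}, the group $H^{2n}_{\et}(X,\Z(n))/p^r$ embeds into
$H^n(X,\nu_r(n))$, and there the class of $z$ is zero.
\end{proof}

\end{document}
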